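\documentclass[a4paper]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Thm}[Pro]{Theorem}
\newtheorem{Lem}[Pro]{Lemma}

\begin{document}

\title{Rotation vectors and limit sets of the discrete time negative circuit of two genes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We study the piecewise affine negative circuit of two genes introduced by Coutinho, Fernandez, Lima and Meyroneinc. For degradation rates $a\leq a_c\sim0.544$, they constructed one-parameter families of orbits governed by circle rotations. In the same range we describe the asymptotic dynamics of every orbit, for all thresholds. There is a single limit set. It is determined by a rotation vector with two free components, through Cassaigne's continued fraction algorithm, and it need not be quasi-periodic. The bound $a_c$ is optimal.

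\noindent
We then turn to arbitrary rates. For all $a$ outside a set of Hausdorff dimension zero, and all thresholds, there are finitely many limit sets, each derived from a Cassaigne shift or from an exchange of three intervals. An example shows that this classification cannot hold for every $a$.

\section{Introduction}
A negative feedback between two genes is one of the simplest mechanisms that produce oscillating expression levels. Coutinho, Fernandez, Lima and Meyroneinc \cite{CFLM} modelled it by a piecewise affine contraction of the square, with a degradation rate $a$ and two thresholds $T_1,T_2$. The thresholds cut the square into four atoms, which every orbit visits cyclically.

Their main result (Theorem 4.1 in \cite{CFLM}, extended in Theorem 4.3) concerns {\em regular} orbits, whose codes are generated by a circle rotation. Let $a_c$ be the real root of $a^3+a^2+a=1$. For $a\leq a_c$, an integer $p\geq1$ and a real $\rho\geq1$, they find the rectangle of thresholds for which there is a regular orbit with mean sojourn times $p,\rho,1,1$ in the four atoms. This leaves out the other thresholds and the other initial conditions. They also give examples of non-regular periodic orbits, and ask whether a regular orbit can have two non-integer mean sojourn times.

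Lima and Ugalde \cite{LU} bounded the complexity of such networks polynomially, with refinements for circuits, under an injectivity condition which here means $a<\frac12$. On numerical grounds they suggested that the asymptotic dynamics consists of finitely many periodic or quasi-periodic orbits, and that the complexity is linear. Gaiv\~ao and Pires \cite{GP} proved asymptotic periodicity for almost every parameter in general families of multi-dimensional piecewise contractions. Descriptions valid for {\em every} parameter are known for several families of interval maps \cite{C99,LN,GHMN}. To our knowledge, none was available for the negative 2-circuit.
\bigskip

We give one for $a\leq a_c$ (Theorem \ref{MAIN}). The integer $p$ becomes a second real parameter, the existence domains cover the whole threshold square, and the corresponding orbits attract all initial conditions. The codes turn out to be the sequences of Cassaigne, Labb\'e and Leroy \cite{CLL}. For larger $a$ we obtain a qualitative classification outside a zero-dimensional set of rates (Theorem \ref{GENERIC}), and we show that this set is not empty. We also answer the question on regular orbits.

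Several of our tools come from elsewhere. Renormalisation of piecewise contractions goes back to work such as \cite{GT}, and our induction steps are of Rauzy's type. Our ``rules'' are a version, with several orders on the past, of the order condition for interval exchanges \cite{FZ}. Return words are used as in \cite{D,GLL}. The dimension estimate combines the bound of entropy by multiplicity \cite{KR} with the strategy of \cite{GN} for interval maps. The weak mixing example is in the spirit of \cite{CFM}.

Section \ref{MODEL} recalls the model. The results are stated in part A (sections \ref{R-STRONG} and \ref{R-ARB}) and proved in part B (sections \ref{M-GEN} to \ref{M-ARB}). Section \ref{CONC} lists what remains open.

\section{The model}\label{MODEL}
Given $a\in(0,1)$ and $T=(T_1,T_2)\in(0,1)^2$, the negative 2-circuit is the map of $[0,1]^2$ defined by
\[
F(x_1,x_2)=\big(ax_1+(1-a)\theta_2,\ ax_2+(1-a)\theta_1\big),
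\]
where $\theta_1=H(x_1-T_1)$, $\theta_2=H(T_2-x_2)$ and $H$ is the Heaviside function. In \cite{CFLM} one has $H(0)=1$. We allow $H(0)$ to be either 0 or 1 in each interaction. The {\bf quarter turn} $(x_1,x_2)\mapsto(1-x_2,x_1)$, applied to $x$ and to $T$, is then an exact symmetry of the family.

The atoms $\theta_1\theta_2=01,11,10,00$ are denoted by $P_1,P_2,P_3,P_4$, with indices modulo 4. Orbits pass through them in this order, and the quarter turn permutes them cyclically. The {\bf code} of an orbit is its sequence of atoms. A {\bf visit} is a maximal run in one atom, and a {\bf winding} consists of successive visits to $P_1,\dots,P_4$. The mean length of the visits to $P_n$ is denoted by $\rho_n$, and $(\rho_1,\dots,\rho_4)$ is the {\bf rotation vector}.

The {\bf limit set} $\Omega(x)$ is the subshift of two-sided sequences all of whose words occur infinitely often in the code of $x$. The accumulation points of the orbit of $x$ are obtained from $\Omega(x)$ by the formula
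\begin{equation}
x_i^t=(1-a)\sum_{k\geq0}a^k\theta_{3-i}^{t-k-1}.
\label{GLOB}
\end{equation}
This definition treats periodic orbits and the ghost periodic orbits of \cite{CFLM} alike.

All subshifts are two-sided and non-empty. The {\em image} of a subshift under a substitution is the set of all shifts of the substituted sequences. The images of the letters are called {\em blocks}.

\vskip 1truecm
\centerline{\sc\large Part A. Results}

\section{Dynamics for $a\leq a_c$}\label{R-STRONG}
\subsection{Cassaigne shifts and the associated codes}
Consider the substitutions \cite{CLL}
\[
c_1:\ 1\mapsto1,\ 2\mapsto13,\ 3\mapsto2,\qquad
c_2:\ 1\mapsto2,\ 2\mapsto13,\ 3\mapsto3,
\]
with incidence matrices $\Gamma_1,\Gamma_2$. A sequence $s\in\{1,2\}^\N$ is a {\em directive sequence} of a probability vector $f=(f_1,f_2,f_3)$ if $f\in\Gamma_{s_1}\cdots\Gamma_{s_k}\R_+^3$ for all $k$. One is produced by Cassaigne's algorithm, which replaces $f$ by $(f_1-f_3,f_3,f_2)$ if $f_1\geq f_3$, and by $(f_2,f_1,f_3-f_1)$ otherwise.

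Let $Z_s$ be the intersection over $k$ of the images of the full shift under $c_{s_1}\cdots c_{s_k}$. It contains a unique minimal subshift, which depends only on $f$ and is uniquely ergodic with letter frequencies $f$ (Proposition \ref{CASS}). This is the {\bf Cassaigne shift} $X_f$. If some $f_i$ vanishes, it is the periodic or Sturmian balanced shift on the other two letters.

The quadrant $[1,\infty)^2$ is tiled by triangles with vertices
\begin{equation}
V_1=q+\eps(1,1),\quad V_2=q+\eps(1,0),\quad V_3=q\qquad(q\in\Z^2,\ \eps=\pm1).
\label{TRI}
\end{equation}
Given $\rho\in[1,\infty)^2$, write $\rho=\sum f_eV_e$ in a triangle containing it. Let $\Omega_\rho$ be the image of $X_f$ under the substitution
\begin{equation}
e\mapsto P_1^{p_1}P_2^{p_2}P_3P_4,\qquad(p_1,p_2)=V_e.
\label{WIND}
\end{equation}
On a common edge, two triangles give the same balanced shift, so $\Omega_\rho$ is well defined. It does not depend on $a$, and its rotation vector is $(\rho_1,\rho_2,1,1)$.

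\subsection{The complete description}
\begin{Thm}{\bf (Limit set and existence domains)}\label{MAIN}
Let $a\in(0,a_c]$.

\noindent
(i) For every $T\in(0,1)^2$, all orbits have the same limit set. Up to quarter turns, it is one of the $\Omega_\rho$. The rotation vector exists, does not depend on the orbit, and is continuous in $(a,T)$.

\noindent
(ii) For every $\rho\in[1,\infty)^2$, the thresholds for which all orbits have limit set $\Omega_\rho$ form a non-empty product of closed intervals, given by (\ref{DOMAIN}). It is a rectangle, a segment or a point according as $1,\rho_1,\rho_2$ span a $\Q$-vector space of dimension $1$, $2$ or $3$.

\noindent
For every $a>a_c$, assertion (i) fails at $T=(\frac12,\frac12)$. However, for every $a\in(0,1)$, (i) holds in the region $T_1,T_2\geq1-(1-a)^2$, and (ii) holds for $\rho\in[m,\infty)^2$, where $m$ is any integer with $a^{m-1}\leq(1-a)^2$.
\end{Thm}
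The rotation vector is thus a two-dimensional Devil's staircase. The orbits of Theorem 4.1 in \cite{CFLM} correspond to the lines $\rho_1\in\N$. The non-regular code of period 10 reported there is $\Omega_{(3/2,3/2)}$.

\subsection{Quasi-periodicity and its failure}
For Lebesgue almost every $f$, the shift $X_f$ is measurably isomorphic to a minimal translation of the 2-torus \cite{BST,PN}. So for almost every $\rho$, the sequence of windings is quasi-periodic with two frequencies. This does not extend to every irrational $\rho$.
\begin{Pro}\label{MIX}
For a dense set of $\rho\in[1,\infty)^2$, the subshift $\Omega_\rho$ has no non-constant continuous eigenfunction.
\end{Pro}
Hence for every $a\in(0,1)$ there are thresholds at which the common limit set of all orbits is not semi-conjugate to any non-trivial rotation, in any dimension. In this sense, the alternative ``periodic or quasi-periodic'' put forward in the conclusions of \cite{CFLM} and \cite{LU} is false.

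\section{Dynamics for arbitrary degradation rates}\label{R-ARB}
\subsection{Regular orbits}
An orbit is regular if its code is the itinerary of a rotation by $\nu$ through four consecutive half-open arcs, each of length at least $\nu$, which partition the circle.
\begin{Pro}\label{REG}
For all parameters, every regular orbit has visits of constant length in at least three atoms.
\end{Pro}
Regular orbits with two non-integer mean sojourn times therefore do not exist. Up to symmetry and initial phase, the $(n_A,n_B,n_C,\rho)$-regular orbits of \cite{CFLM} are the only ones.

\subsection{Classification of limit sets}
A {\em loop substitution} sends each letter to a path through the atoms which makes a whole number of turns, all these paths having the same base atom.
\begin{Thm}{\bf (Limit sets for all thresholds)}\label{GENERIC}
There is a set $E\subset(0,1)$ of Hausdorff dimension zero such that, for every $a\notin E$ and every $T\in(0,1)^2$, the following hold.

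\noindent
(i) The number of words of length $n$ in the codes of all orbits is $O(n)$.

\noindent
(ii) There are finitely many limit sets. All are minimal, and at most two are not periodic.

\noindent
(iii) Each limit set is the image, under a loop substitution, of a Cassaigne shift or of a minimal subshift generated by an itinerary of an exchange of at most three intervals.
\end{Thm}
The mean sojourn times of an invariant measure on such an image are ratios of integer linear forms in three frequencies, with a common denominator. So $1,\rho_1,\dots,\rho_4$ span a $\Q$-vector space of dimension at most 3. The next statement thus shows that $E$ cannot be empty.
\begin{Pro}\label{EXC}
For some $a\in(\frac12,\frac7{10})$ and some $T$, there is a minimal limit set on which $1,\rho_1,\rho_2,\rho_3$ are rationally independent for every invariant measure.
\end{Pro}

\vskip 1truecm
\centerline{\sc\large Part B. Mathematical analysis}

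\section{Analysis of general properties}\label{M-GEN}
\subsection{Sojourn times}
Let $(u_1,u_2,u_3,u_4)=(1-x_1,1-x_2,x_1,x_2)$ and let $\tau_n$ be the value of $u_n$ at $T$. Then $u_{n+2}=1-u_n$ and $\tau_{n+2}=1-\tau_n$. The closure of $P_n$ is $\{u_n\geq\tau_n,\ u_{n-1}\leq\tau_{n-1}\}$, and the corresponding branch of $F$ multiplies $u_n$ and $u_{n-1}$ by $a$.

A {\bf weak orbit} is obtained by choosing, at each step, an atom whose closure contains the current point, and applying its branch. After a step in $P_n$ we have $u_{n-1}<\tau_{n-1}$, so the next atom is $P_n$ or $P_{n+1}$. Let $W=W(a,T)$ be the subshift of codes of two-sided weak orbits in the square. Limits of weak orbits are weak orbits, even when the parameters vary. In particular, $W$ contains every limit set.

Number the visits of a weak orbit so that visit $n$ is in $P_n$. Let $p_n$ be its length, let $y_n$ be the value of $u_n$ at its first point, and put $z_n=a^{p_n}y_n$. Then
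\begin{equation}
y_{n+2}=1-a^{p_{n+1}}z_n=1-a^{p_n+p_{n+1}}y_n
\label{REC}
\end{equation}
and
\begin{equation}
a\tau_n\leq z_n\leq\tau_n.
\label{ADM}
\end{equation}
In particular, the $p_n$ are bounded. Conversely, for any two-sided sequence of lengths, formula (\ref{GLOB}) gives the bounded solution of (\ref{REC}). It satisfies $1-a^2<y_n<1$, and the code belongs to $W$ iff (\ref{ADM}) holds for all $n$.

Below, primes refer to a second visit to the same atom, in the same or in another orbit.
\begin{Lem}\label{MONO}
(a) For weak orbits, $p_n<p'_n$ implies $y_n\leq y'_n$.

\noindent
(b) If $z_{n-1}>az'_{n-1}$, then $p_n<p'_n$ implies $p_{n+1}\leq p'_{n+1}$. The assumption holds if $z_{n-1}=z'_{n-1}$, and it always holds for orbits of $F$.
\end{Lem}
\pf (a) We have $a^{p_n}y_n\leq\tau_n\leq a^{p'_n-1}y'_n\leq a^{p_n}y'_n$.

(b) We have $a^{p'_n}z'_{n-1}<a^{p_n}z_{n-1}$, so $y_{n+1}<y'_{n+1}$ and (a) applies. For orbits of $F$, one of the inequalities (\ref{ADM}) is strict, and it is the same one for all visits to a given atom.\eop

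We call $y_n$ {\bf narrow} on a family of sequences if $y_n>ay'_n$ for any two visits to $P_n$. In that case $a^ky_n>a^ly'_n$ whenever $k<l$.
\medskip

\noindent{\em Proof of Proposition \ref{REG}:} The time spent in an arc, or in a union of two or three consecutive arcs, varies by at most 1 from one passage to another.

Suppose that $p_n$ and $p_{n+1}$ both vary. By Lemma \ref{MONO}(b), the pairs $(p_n,p_{n+1})$ form a chain for the coordinatewise order. Its extreme elements differ in both coordinates, so $p_n+p_{n+1}$ varies by at least 2. This is impossible.

Suppose that $p_n$ and $p_{n+2}$ both vary. Then $p_{n-1}$ and $p_{n+1}$ are constant, and we may assume $\tau_{n+2}\leq\tau_n$. By (\ref{REC}) and (\ref{ADM}),
\[
y'_n-y_n\leq a(1-a)\tau_{n+2}<(1-a)\tau_n\leq(1-a)y'_n,
\]
so $y_n$ is narrow. Therefore $p_n<p'_n$ implies successively $z_n>z'_n$, $y_{n+2}<y'_{n+2}$ and $p_{n+2}\leq p'_{n+2}$. The pairs $(p_n,p_{n+2})$ form a chain, and $p_n+p_{n+1}+p_{n+2}$ varies by at least 2. This is impossible too.\eop

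\subsection{Rules and their renormalisation}
An order on an alphabet is written by listing the letters increasingly. It induces an order on the pasts $\omega^-=\cdots\omega_{-2}\omega_{-1}$, which are compared at the most recent place where they differ. A {\bf rule} is a list
\[
[e_1:O_1],\ \dots,\ [e_{d-1}:O_{d-1}],\ e_d
\]
where $e_1,\dots,e_d$ enumerate the alphabet and the $O_k$ are orders. The brackets are called {\em tests}. A subshift {\bf obeys} the rule if, for any two of its elements and any $k<l$,
\[
\omega_0=e_k\ \text{and}\ \omega'_0=e_l\quad\Longrightarrow\quad\omega^-\leq\omega'^-\ \text{for}\ O_k.
\]
An ending $[e:O],e'$ can be rewritten as $[e':\overline O],e$, where $\overline O$ is the reverse order. A violation is witnessed by two finite words, so obeying a rule passes to Hausdorff limits of subshifts.
\begin{Lem}\label{MOVES}
Fix a rule and let $X$ be the image of $X'$ under one of the following substitutions, which fix the letters not mentioned. Then $X$ obeys the rule iff $X'$ obeys the new rule indicated.

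\noindent
(a) If $e_d$ is least in $O_1$: the substitution $e_1\mapsto e_de_1$. The first test is moved behind the other tests.

\noindent
(b) If $e_d$ is least in every $O_k$: the substitution $e_d\mapsto e_de_1$. In every order, $e_d$ is moved just below $e_1$.

\noindent
(c) If $e_1$ is greatest in $O_1$: the substitution $e\mapsto ee_1$ for all $e\neq e_1$. The rule is unchanged.

\noindent
The number of tests in which the equality $\omega^-=\omega'^-$ occurs is the same for $X$ and $X'$.
\end{Lem}
\pf (a) At block boundaries, pasts compare as they do in $X'$. The boundaries are the positions followed by a letter other than $e_1$, so the tests other than the first carry over. A position followed by $e_1$ has a past ending in the least letter $e_d$. The first test therefore only constrains positions just after an $e_d$. Deleting this common letter gives the last test of the new rule.

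(b) No block ends in $e_d$. So at boundaries the block $e_de_1$ ranks just below the block $e_1$, and pasts compare according to the new orders. The other positions are followed by $e_1$. Their pasts end in $e_d$ and are strictly smaller than all pasts at boundaries, so they add no constraint.

(c) At boundaries, pasts end in $e_1$. After deleting that letter, they compare as in $X'$. The other positions are followed by $e_1$ and have strictly smaller pasts for $O_1$.

In each case, equalities of pasts correspond to each other.\eop

The rule relevant to Theorem \ref{MAIN} is
\[
{\cal C}:\qquad[3:123],\ [2:132],\ 1.
\]
We use the following facts from \cite{CLL}.
\begin{itemize}
\item[(K1)] For every $s$, the cones $\Gamma_{s_1}\cdots\Gamma_{s_k}\R_+^3$ decrease to a half-line $\R_+f$.
\item[(K2)] The sequence $s$ is primitive (every product $\Gamma_{s_j}\cdots\Gamma_{s_k}$ is positive when $k$ is large enough, given $j$) iff no tail of $s$ is a concatenation of the words $11$ and $22$.
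\item[(K3)] It is primitive iff $f_1,f_2,f_3$ are rationally independent. In that case $\lim c_{s_1}\cdots c_{s_k}(1)$ is uniformly recurrent and has $2n+1$ words of each length $n$.
\end{itemize}

\begin{Pro}\label{CASS}
Every $Z_s$ is uniquely ergodic, and so is every subshift obeying ${\cal C}$. For each $f$ there is exactly one minimal subshift $X_f$ which obeys ${\cal C}$ and has frequencies $f$. It lies in $Z_s$ for every directive sequence $s$ of $f$. The number of tests in which equality occurs in $X_f$ is $\dim_\Q\langle f_1,f_2,f_3\rangle-1$.
\end{Pro}
\pf The decomposition into blocks of $c_1$ or of $c_2$ is unique. Given an invariant measure on $Z_s$, let $f^{(k)}$ be the vector of densities of the three blocks of $c_{s_1}\cdots c_{s_k}$. By (K1), $s$ determines $f^{(0)}$, hence every $f^{(k)}$. From $k$ to $k+1$, the sum of the entries decreases by $\min\{f_1^{(k)},f_3^{(k)}\}=f_2^{(k+1)}$, which therefore tends to 0.

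If the sum tends to 0, block boundaries have vanishing density, and the $f^{(k)}$ determine the frequency of every word. Otherwise, from some $k$ on, one fixed outer entry stays large, and each step merely exchanges the other two. These tend to 0, so they vanish, and the measure is carried by the repetition of one block. Thus $Z_s$ is uniquely ergodic.

Apply Lemma \ref{MOVES}(a) to ${\cal C}$ and exchange the names 2 and 3 in $X'$. The new rule is again ${\cal C}$, and the substitution becomes $c_1$. Likewise, (b) gives the rule $[3:213],[2:132],1$. After exchanging 1 and 2, this is ${\cal C}$ and the substitution is $c_2$. So a subshift obeys ${\cal C}$ iff its image under $c_i$ does.

Let $X$ obey ${\cal C}$. If 1 is always followed by 3, then $X$ is an image under $c_2$. If not, the first test forces every 3 to be preceded by 1, and $X$ is an image under $c_1$. By induction $X$ lies in some $Z_s$, so it is uniquely ergodic.

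Suppose moreover that $X$ is minimal, with frequencies $f$. If $f_1\geq f_3$ and $X$ is an image under $c_2$, the block 3 has density zero and does not occur. So $f_1\geq f_3$ always makes $X$ an image under $c_1$, and similarly $f_1\leq f_3$ makes it an image under $c_2$. By induction, $X\subset Z_s$ for every directive sequence $s$ of $f$. This proves uniqueness. For existence, take a Hausdorff limit point of the periodic subshifts generated by $c_{s_1}\cdots c_{s_k}(1)$. It obeys ${\cal C}$ and lies in $Z_s$, and we take its minimal subset.

It remains to count equalities. A word $w$ is {\em right special} if it has several extensions to the right. It is so for the first test if $w3$ and $we$ occur for some $e\neq3$, and for the second test if $w2$ and $w1$ occur. The rule allows at most one such word for each test and each length. If $s$ is primitive, the complexity $2n+1$ forces both tests to have one for every length. By compactness, equality occurs in both.

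If $s$ is not primitive we use (K2). On $\{1,3\}$, the substitutions $c_1^2$ and $c_2^2$ act as $3\mapsto13$ and $1\mapsto13$. So $X_f$ is the image, under a product of the $c_i$, of a constant sequence or of a Sturmian shift on $\{1,3\}$. These have equality in no test and in one test respectively, and their frequencies span a space of dimension 1 and 2. The $c_i$ preserve both numbers.\eop

On two letters $e,e'$, the rule ${\cal C}$ says that $ewe$ and $e'we'$ never both occur. This is the usual characterisation of balance, which justifies the description of $X_f$ when some $f_i$ vanishes.

\subsection{Right special words and minimality}
A {\em return word} of $w$ is a word $R$ such that $wR$ occurs, ends with $w$, and contains $w$ exactly twice. No return word is a prefix of another.
\begin{Lem}\label{SPECIAL}
Consider the words of a family of one-sided sequences on a finite alphabet. Suppose that the right special words fall into two classes, and that there is $M$ with the following property. If $v,v'$ are in the same class and $M\leq|v|\leq|v'|$, then $v$ deprived of its first $M$ letters is a suffix of $v'$. Then the limit sets of these sequences are minimal, they are finite in number, and at most two of them are infinite.
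\end{Lem}
\pf Suppose that a word $w$ occurs infinitely often in one of the sequences, with unbounded gaps. For some $u$ of length $M$, the word $uwR$ then occurs for infinitely many return words $R$. The prefix tree of these $R$ branches at arbitrary depth. So there are arbitrarily long right special words $uwv$ such that $wv$ contains $w$ only once. Take two of them in the same class with $|v|<|v'|$. Then $wv$ is a proper suffix of $wv'$, a contradiction. Hence gaps are bounded and limit sets are minimal.

Delete the first $M$ letters of each word of class $i$. The resulting words and their suffixes form a set $K_i$ which is totally ordered by the suffix relation. For a limit set $Z$, let $d_i(Z)$ be the supremum of the lengths of the words of $K_i$ occurring in $Z$, and let $d(Z)=\max_id_i(Z)$. Distinct minimal sets share only finitely many words, so $d_i(Z)=\infty$ for at most one $Z$. An infinite $Z$ has arbitrarily long right special words, so $d(Z)=\infty$. There are thus at most two of these.

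Label each $Z$ with $d(Z)<\infty$ by an index $i$ attaining the maximum, and by the $M+1$ letters which follow some occurrence in $Z$ of its longest word of $K_i$. Suppose that $Z\neq Z'$ have the same label and $d(Z)\leq d(Z')$. They share a word of length $d(Z)+M+1$. Extend it to the right into a maximal common word. This word is right special, so $Z$ contains a word of $K_1\cup K_2$ longer than $d(Z)$, a contradiction. There are finitely many labels, and the lemma follows.\eop

\section{Analysis for $a\leq a_c$}
\subsection{Reduction to two sojourn times}
Call a visit {\em long} if its length is at least 2. Let $W'\subset W$ be the subshift of codes without three consecutive long visits. We shall use the identity
\begin{equation}
1-2a+a^4=(1-a)(1-a-a^2-a^3).
\label{AC}
\end{equation}
\begin{Lem}\label{REDUC}
If $a\leq a_c$, then $W'$ contains all limit sets. Up to quarter turns, $p_3=p_4=1$ throughout $W'$.
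\end{Lem}
\pf Call $P_n$ {\em slow} if it has a long visit in $W$. Then (\ref{ADM}) gives $\tau_n\leq ay_n<a$. If no two opposite atoms are slow, then $W'=W$, two consecutive atoms are not slow, and we are done.

Suppose that $p_n\geq2$ and $p_{n-1}=1$. Then $y_n=1-az_{n-2}\leq1-a^2\tau_{n+2}$, so $1-\tau_{n+2}\leq a-a^3\tau_{n+2}$. This gives
\[
\tau_{n+2}\geq\frac1{1+a+a^2}\geq a,
\]
and $P_{n+2}$ is not slow.

Now assume that two opposite atoms are slow. Each long visit to them is then preceded by a long visit. So all four atoms are slow, and a long visit is preceded by long visits only. Moreover $\tau_n>1-a>a^2$ for all $n$, so $p_n\leq2$. Before a long visit, all lengths therefore equal 2, and $y_n=1/(1+a^4)$. Hence $\tau_n\leq a/(1+a^4)$ for all $n$. By (\ref{AC}) and $\tau_n+\tau_{n+2}=1$, this forces $a=a_c$ and $T=(\frac12,\frac12)$.

At this parameter, $W'$ consists of the codes with no long visit, and every other code of $W$ has three consecutive visits of length 2. An orbit of $F$ cannot have $p_n=p_{n+1}=p_{n+2}=2$. Indeed, $y_n$ and $y_{n+2}$ would both be at least $1/(2a)=1/(1+a^4)$. One of these inequalities would be strict, because the two visits end by crossing the same line in opposite directions. This contradicts $y_{n+2}=1-a^4y_n$.\eop

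\subsection{Admissibility as a rule}
\begin{Lem}\label{CODING}
Consider a subshift of codes made of the three windings (\ref{WIND}) of a triangle (\ref{TRI}), on which $y_1,y_2,y_4$ are narrow. The corresponding subshift on $\{1,2,3\}$ obeys ${\cal C}$ iff
\begin{equation}
p_n<p'_n\quad\Longrightarrow\quad y_n\leq y'_n
\label{STAR}
\end{equation}
for $n=1,2$. Equality occurs in (\ref{STAR}) iff it occurs in the $n$th test.
\end{Lem}
\pf At the start of a winding, put $\xi=\eps y_1$ and $\eta=-\eps z_0$, where $z_0=ay_0$ refers to the preceding visit to $P_4$. By (\ref{REC}), their values at the start of the next winding are
\[
\xi^+=\eps(1-a^2+a^{2+p_1+p_2}y_1),\qquad
\eta^+=\eps(a^{2+p_2}y_2-a),
\]
where $y_2=1-a^{p_1}z_0$. For a given letter, $\xi\mapsto\xi^+$ and $\eta\mapsto\eta^+$ are increasing contractions.

For different letters, narrowness decides the comparison. The quantity $\eps(p_1+p_2)$ decreases along $1,2,3$, so the values of $\xi^+$ are ordered as $123$. The quantity $\eps p_2$ is largest for the letter 1, which therefore gives the smallest $\eta^+$. The letters 2 and 3 have the same $p_2$, and $\eps y_2$ is larger for 2. So the values of $\eta^+$ are ordered as $132$. Consequently $\xi$ and $\eta$ are strictly increasing functions of the past, for the orders $123$ and $132$ respectively.

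For $n=1$, condition (\ref{STAR}) says that $\xi$ is no larger before a 3 than before another letter. This is the first test. For $n=2$, it holds strictly between the letters 3 and 1, because $y_0$ is narrow. Between 2 and 1, it says that $\eta$ is no larger before a 2 than before a 1. This is the second test.\eop

\subsection{Proof of Theorem \ref{MAIN}}
{\bf 1) The limit set.} Let $a\leq a_c$. By Lemma \ref{REDUC} we may assume $p_3=p_4=1$ on $W'$. Every $y_n$ is narrow, since $a<1-a^2<y_n<1$. By (\ref{ADM}), each $p_n$ then takes at most two consecutive values. By Lemma \ref{MONO}(b), the pairs $(p_1,p_2)$ form a chain, so they are vertices of one triangle (\ref{TRI}). Lemmas \ref{MONO}(a) and \ref{CODING} show that the corresponding subshift obeys ${\cal C}$. By Proposition \ref{CASS}, $W'$ is uniquely ergodic and its minimal subset is some $\Omega_\rho$.

We must check that $\Omega(x)\subset W'$ is minimal. After a transient, the orbit of $x$ uses only the three windings of the triangle. Its $y_n$ are then narrow too, since they approach values taken on the compact set $W'$. The comparisons in the proof of Lemma \ref{CODING} thus apply to any two finite pasts which differ somewhere. Together with Lemma \ref{MONO}(a), they show that of two words which are right special for the same test, one is a suffix of the other. Lemma \ref{SPECIAL} with $M=0$ gives minimality. So $\Omega(x)=\Omega_\rho$.

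By unique ergodicity, every orbit has $\rho_n=\mu[P_n]/\mu[P_4P_1]$, where $\mu$ is the invariant measure of $W'$. If $(a_k,T^{(k)})\to(a,T)$, every limit point of the corresponding measures is carried by $W'(a,T)$, and so equals $\mu$. This proves continuity.
\medskip

\noindent{\bf 2) The existence domains.} Fix $\rho$ and compute $y_n,z_n$ on $\Omega_\rho$. They depend on $a$ but not on $T$. By step 1, the limit set is $\Omega_\rho$ iff $\Omega_\rho\subset W$, that is, iff (\ref{ADM}) holds. For $n=1,2$, the inequality $a\tau_{n+2}\leq z_{n+2}$ reads $a^{p_{n+1}}z_n\leq\tau_n$, and follows from $z_n\leq\tau_n$. The remaining conditions are
\begin{equation}
\max z_n\ \leq\ 1-T_n\ \leq\ \min\big\{a^{-1}\min z_n,\ 1-\max z_{n+2}\big\},\qquad n=1,2,
\label{DOMAIN}
\end{equation}
where the extrema of $z_n$ and $z_{n+2}$ are taken over $\Omega_\rho$.

We have $az_n\leq z'_n$ for any two visits. If $p_n\geq p'_n$, this holds strictly by narrowness. If $p'_n=p_n+1$, it is (\ref{STAR}). So $\max z_n\leq a^{-1}\min z_n$, with equality iff equality occurs in the $n$th test.

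The other upper bound is strictly larger than $\max z_n$. Indeed, $z_1\leq ay_1=a-a^3y_3<a-a^4y'_3$ and $y'_4=1-az'_2\leq1-a^2z_2$. Therefore
\[
z_1+z'_3<a+(a-a^4)y'_3<2a-a^4,\qquad z_2+z'_4\leq a+(1-a^3)z_2<2a-a^4,
\]
and $2a-a^4\leq1$ by (\ref{AC}). Both intervals (\ref{DOMAIN}) are thus non-empty. By Proposition \ref{CASS}, exactly $\dim_\Q\langle1,\rho_1,\rho_2\rangle-1$ of them reduce to a point.
\medskip

\noindent{\bf 3) Larger rates.} If all visits have length $p$, then $z_n=a^p/(1+a^{2p})$. For $a>a_c$ and $T=(\frac12,\frac12)$, both $p=1$ and $p=2$ satisfy (\ref{ADM}) strictly, by (\ref{AC}). These two balanced orbits, already found in \cite{CFLM}, coexist.

Now let $a$ be arbitrary. Suppose that $p_3=p_4=1$ and $z_1,z_2\leq(1-a)^2$ on a subshift. Then (\ref{REC}) gives
\[
1-a^2<y_1<2(1-a),\qquad y_2>1-z_1/y_1>a,\qquad y_4=1-az_2>a.
\]
Since $2a(1-a)<1-a^2$, all three are narrow. If $T_1,T_2\geq1-(1-a)^2$, then $\tau_3,\tau_4\geq a$, and $W=W'$ satisfies these assumptions by (\ref{ADM}). So step 1 applies.

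If $\rho_1,\rho_2\geq m$, then $z_1,z_2<a^m\leq a(1-a)^2$ on $\Omega_\rho$. Narrowness follows, $z_n+z'_{n+2}<(1-a)^2+a<1$, and the domain (\ref{DOMAIN}) lies in the region just treated. So step 2 applies.\eop

\subsection{Proof of Proposition \ref{MIX}}
Let $n_j=3^{3^j}$. Consider any triangle, and any finite product of the $c_i$ followed by
\[
c_1^{2n_1+1}c_2^{2n_2+1}c_1^{2n_3+1}c_2^{2n_4+1}\cdots.
\]
By (K1), the resulting vectors $\rho$ are dense. By (K2), the directive sequence is primitive. Let $h^{(k)}\in\N^3$ be the durations in $\Omega_\rho$ of the three blocks of level $k$. They tend to infinity. Their greatest common divisor is 1, since $h^{(0)}$ consists of consecutive integers and the $\Gamma_i$ are unimodular.

Let $g$ be a continuous eigenfunction with $|g|=1$ and eigenvalue $e^{2\pi i\alpha}$. Consider two boundaries of level $k$ which are followed by the same block, or preceded by the same block. Shifting to the middle of that block shows that the values of $g$ there differ by $o(1)$ as $k\to\infty$.

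The bipartite graph of pairs of consecutive blocks is connected. Indeed, a component with left vertices $I$ and right vertices $J$ gives $\sum_If_e^{(k)}=\sum_Jf_e^{(k)}$. So $I=J$ by (K3), and $I=\{1,2,3\}$ by minimality. Hence $g$ is constant up to $o(1)$ on all boundaries, and $\alpha h^{(k)}\to0$ modulo $\Z^3$.

Let $v^{(k)}\to0$ be representatives. For large $k$ they satisfy the same linear recursion as $h^{(k)}$. Write $(A_j,B_j,C_j)$ for $v^{(k)}$ at the start of the $j$th run, with entries listed in the order $1,2,3$ for odd $j$ and $3,2,1$ for even $j$. For large $j$,
\[
(A_{j+1},B_{j+1},C_{j+1})=(n_jA_j+B_j,\ (n_j+1)A_j+C_j,\ A_j).
\]
Thus $n_jA_j\to0$, and $S_j=\sum_{i\geq j}|A_i|$ is finite. From $B_{j+1}+B_j=A_{j+1}+A_j+A_{j-1}$ we get $|B_j|\leq3S_{j-1}$, hence $n_j|A_j|\leq4S_{j-1}$. Summing gives $S_{j+1}\leq S_j/2$, so $S_j\leq2|A_j|$.

Suppose that $A_j\neq0$ for all large $j$. The preceding bounds and the recursion give
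\[
|B_j+n_jA_j|\leq|A_j|,\qquad|C_j+n_jA_j|\leq7|A_j|.
\]
Each $v^{(k)}$ is a linear combination of two integer vectors. So there is a non-trivial integer relation $\lambda_jA_j+\mu_jB_j+\nu_jC_j=0$, which we propagate by the invertible recursion
\[
(\lambda_{j+1},\mu_{j+1},\nu_{j+1})=(\mu_j,\ \nu_j,\ \lambda_j-\nu_j-n_j(\mu_j+\nu_j)).
\]
The coefficients are $O(\prod_{i<j}(n_i+2))=O(\sqrt{n_j})$. The relation gives $n_j|\mu_j+\nu_j|\leq7(|\lambda_j|+|\mu_j|+|\nu_j|)$, so $\mu_j+\nu_j=0$ for all large $j$. Then $\lambda_j=\mu_{j+1}+\nu_{j+1}=0$, $\mu_j=\lambda_{j+1}=0$ and $\nu_j=0$, a contradiction.

So $A_j=0$ for some large $j$. Then $S_j=0$ and $v^{(k)}=0$ for large $k$. Thus $\alpha\in\Z$, and $g$ is constant by minimality.\eop

\section{Analysis for arbitrary degradation rates}\label{M-ARB}
\subsection{The exceptional set}
Let ${\cal L}={\cal L}(a,T)$ be the set of words in the codes of orbits of $F$. For a word $v$, let $F_v$ be the composition of the corresponding branches, and write $F_v([0,1]^2)=J_1(v)\times J_2(v)$. The interval $J_i(v)$ has length $a^{|v|}$ and depends only on the symbols $\theta_{3-i}$ of $v$. Also $J_i(uv)\subset J_i(v)$. Note that a complete run of equal symbols $\theta_{3-i}$ consists of visits to $P_n$ and $P_{n+1}$, with $n\equiv i$ modulo 2.

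Call $(a,T)$ {\bf separated} if there is $M_0$ such that, for $i=1,2$, any two words of ${\cal L}$ of length $M_0$ whose last symbols $\theta_{3-i}$ differ have disjoint intervals $J_i$. Let $E$ be the set of $a$ such that $(a,T)$ is not separated for some $T$.
\begin{Lem}\label{COUNT}
Let $a_0$ be transcendental, $T^0\in(0,1)^2$ and $\kappa>0$. There is a neighbourhood $U$ of $(a_0,T^0)$ such that the number $N_n$ of words of length $n$ in $\bigcup_U{\cal L}(a,T)$ is $O(e^{\kappa n})$.
\end{Lem}
\pf At the parameter $(a_0,T^0)$, consider the tree of codes of weak orbits starting from a point $x$. It branches at $v$ only if $F_v(x)_i=T^0_i$ for some $i$. Since $a_0$ is transcendental, all such $v$ with given $i$ and given length have the same symbols $\theta_{3-i}$.

If two of them agree up to the start of a complete run of $\theta_{3-i}$, they have the same $z_{n-1}$ and the same $p_n+p_{n+1}$. By Lemma \ref{MONO}(b), they agree on that run too. So $v$ is determined by its first and last runs, which have bounded length. The tree therefore has boundedly many branchings at each depth. It has at most $Kl$ words of length $l$, with $K$ independent of $x$.

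Choose $l$ with $Kl\leq e^{\kappa l}$. Since limits of weak orbits are weak orbits, compactness gives $\delta>0$ with the following property. The points of any ball of radius $\delta$ produce at most $Kl$ words of length $l$ in total, over all parameters $\delta$-close to $(a_0,T^0)$. If $U$ is small and $n$ is large, then for each word $v$ of length $n$, the sets $F_v([0,1]^2)$ with parameters in $U$ all lie in one such ball. Hence $N_{n+l}\leq KlN_n$.\eop

\begin{Pro}\label{DIM}
The set $E$ has Hausdorff dimension zero.
\end{Pro}
\pf Fix $r<r'<r''<1$. Let $Q$ be a polynomial with coefficients in $\{0,\pm1\}$ and $Q(0)\neq0$. It is bounded by $1/(1-r'')$ on $|z|\leq r''$. By Jensen's formula, it has at most $k$ zeros $\zeta$ in $|z|\leq r'$, with $k\geq1$ independent of $Q$. The quotient $G=Q/\prod(z-\zeta)$ is uniformly bounded on $|z|\leq r''$, has no zero in $|z|\leq r'$, and satisfies $|G(0)|\geq1$. By Harnack's inequality, $|G|$ is uniformly bounded below on $|z|\leq r$. For large $n$, the set
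\[
\{a\in(0,r)\ :\ |Q(a)|\leq r^n/(1-r)\}
\]
is therefore covered by $k$ intervals of length $O(r^{n/k})$.

Let $U$ be as in Lemma \ref{COUNT}. If $(a,T)\in U$ is not separated and $a<r$, then for every $n$ the rate $a$ lies in such a set. The coefficients of $Q$ are the differences of the symbols $\theta_{3-i}$ of two words of length $n$, so there are at most $2N_n^2$ choices of $Q$. These rates thus form a set of dimension at most $2\kappa k/|\log r|$. Countably many sets $U$ cover all parameters with $a$ transcendental, and the algebraic numbers are countable. We conclude by letting $\kappa\to0$ and then $r\to1$.\eop

\subsection{Reduction to three letters}
\begin{Lem}\label{SEP}
If $(a,T)$ is separated, there is $M$ with the following property. Let $v,v'\in{\cal L}$ with $M\leq|v|\leq|v'|$ and $J_i(v)\cap J_i(v')\neq\emptyset$. Suppose that both words end with an atom of parity $i$, or that they have a common suffix containing such an atom. Then $v$ deprived of its first $M$ letters is a suffix of $v'$.
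\end{Lem}
\pf Deleting a common suffix, or deleting prefixes, keeps the intervals intersecting. So we may assume that $|v|=|v'|$ and that both words end with an atom of parity $i$. By separation, applied at the last disagreement, their symbols $\theta_{3-i}$ agree beyond the first $M_0$ letters. In each complete run of this common part, $p_n+p_{n+1}=p'_n+p'_{n+1}$, so the two visits agree by Lemma \ref{MONO}(b). The last run lies in a single atom, the same for both words. The first run has bounded length.\eop

\begin{Lem}\label{THREE}
If $(a,T)$ is separated, assertions (i) and (ii) of Theorem \ref{GENERIC} hold. Moreover, every infinite limit set is the image, under a loop substitution, of a minimal subshift on at most three letters which obeys a rule.
\end{Lem}
\pf Put a right special word $v\in{\cal L}$ in class $i$ if its last atom has parity $i$. It has exactly two extensions, and $T_i\in J_i(v)$. By Lemma \ref{SEP}, the hypothesis of Lemma \ref{SPECIAL} holds, which gives (ii). There are at most $2\cdot4^M$ right special words of each length, which gives (i).

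Let $\Omega$ be an infinite limit set, with $N(n)$ words of length $n$. Then $N(n+M)-N(n)$ is bounded and $N(n)\to\infty$. So there is a word $w_0$, containing all four atoms, which is always preceded in $\Omega$ by the same word $u$ of length $M$. Put $w=uw_0$.

Let $wv,wv'$ be right special in $\Omega$ and of the same class, with $|v|\leq|v'|$. By Lemma \ref{SEP}, $w_0v$ is a suffix of $wv'$, hence so is $wv$. If each word contains $w$ only once, then $v=v'$. So the prefix tree of the return words of $w$ has at most two branchings, and there are at most three return words. They define a loop substitution, under which $\Omega$ is the image of a minimal subshift $X$.

The same argument shows that, for each $i$, the intervals $J_i(wR)\subset J_i(w)$ of distinct return words $R$ are disjoint. They define an order on the return words. At the end of an occurrence of $w$, the coordinate $x_i$ given by (\ref{GLOB}) is then a strictly increasing function of the past in $X$, for that order. At a branching $wv$ of class $i$, we have $F_v(x)_i\leq T_i$ along one branch and $F_v(x)_i\geq T_i$ along the other. Since $F_v(x)_i$ increases with $x_i$, each branching gives a test, with this order or its reverse. Listing the branchings from the root gives a rule which $X$ obeys.\eop

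\subsection{Rules on three letters}
A periodic limit set is the image of a constant sequence, which is a Cassaigne shift. So Theorem \ref{GENERIC} follows from Proposition \ref{DIM}, Lemma \ref{THREE} and the next statement.
\begin{Pro}
An infinite minimal subshift $X$ on at most three letters which obeys a rule is the image, under a substitution, of a Cassaigne shift or of a minimal subshift generated by an itinerary of an exchange of at most three intervals.
\end{Pro}
\pf Suppose first that all tests use a single order, up to reversal. This includes the case where only two letters occur. Let $\mu$ be an invariant measure. Each past has measure zero, since $X$ has no periodic point. The function $h(\omega)=\mu\{\omega':\omega'^-<\omega^-\}$ thus sends $\mu$ to Lebesgue measure on $[0,1]$. By the rule, it sends the cylinders $\{\omega_0=e\}$ into intervals with disjoint interiors. Shifting $\omega$ changes $h(\omega)$ into
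\[
\mu\{\omega':\omega'_0<\omega_0\}+\mu\{\omega':\omega'_0=\omega_0,\ \omega'^-<\omega^-\},
\]
which differs from $h(\omega)$ by a constant depending only on $\omega_0$. So almost every $\omega$ is an itinerary of an interval exchange, and it generates $X$.

Now let three letters occur, and write the rule as $[3:Y],[2:V],1$. By minimality, 3 is sometimes preceded and sometimes followed by another letter, so 3 is not least in $Y$. Exchanging the names 1 and 2 and reversing $V$ gives a rule of the same form. We may therefore {\em normalise} the rule so that $Y=123$ or $Y=132$.

Cut the sequences into blocks $e3^k$, with $e\in\{1,2\}$ and $k\geq0$. No block is a suffix of another, so $Y$ and $V$ induce orders on the blocks, read from the right. We claim that there are at most three blocks, which we name $1',2',3'$.

{\em Case $Y=123$.} Let $m$ be the least exponent of a block. The first test forbids the word $3^{m+2}$. It also forbids $23^{m+1}$ if $13^m$ is a block. So we can take
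\[
(1',2',3')=(13^m,\,13^{m+1},\,23^m)\quad\text{or}\quad(23^m,\,23^{m+1},\,13^{m+1}).
\]
In both cases $Y$ induces the order $1'3'2'$.

{\em Case $Y=132$.} The first test forbids the word 23, because 3 is sometimes followed by another letter. If $13^m$ is the shortest block starting with 1, it also forbids $3^{m+2}$. So $(1',2',3')=(13^m,13^{m+1},2)$, and $Y$ induces the order $1'2'3'$.

In either case the sequences of blocks form an infinite minimal subshift. It obeys a rule $[3':Y'],[2':V'],1'$, where $Y'$ is induced by $V$ or its reverse, and $V'$ is induced by $Y$. Indeed, $3'$ differs from the other blocks by its first letter, while $2'$ continues with a 3 where $1'$ stops. If one of the three blocks does not occur, we are done by the first paragraph.

In the first case $V'=132$, and normalisation preserves this order. The new rule is therefore either ${\cal C}$ or a rule with a single order. We are done by Proposition \ref{CASS} or by the first paragraph.

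It remains to exclude that the second case occurs at every step. For it to occur again, $3'$ must be the middle element of $Y'$. This requires $m=0$, since otherwise $1'$ and $2'$ both end in 3 and are adjacent. It then requires 2 to be the middle element of $V$. But after a step of the second kind, the new $V$ is 123 if normalisation exchanges no names, and 312 if it does. So names are never exchanged, and every step is the substitution $c_1$. The blocks of $c_1^{2k}$ are $1,1^k2,1^k3$. Hence $X$ contains a constant sequence, a contradiction.\eop

\subsection{Proof of Proposition \ref{EXC}}
{\bf 1) A subshift with independent frequencies.} Consider the rule
\[
{\cal D}:\qquad[A:BADC],\ [D:BACD],\ [C:BADC],\ B.
\]
Let $\sigma_e$ be the substitution $e\mapsto Be$, let $\varphi$ be $B\mapsto BA$, and let $\alpha_e$ append $e$ to every other letter. By Lemma \ref{MOVES}(a), the substitutions $\sigma_A,\sigma_D,\sigma_C$ rotate the three tests in turn. By (b), $\varphi$ preserves ${\cal D}$. By (c), $\alpha_D$ and $\alpha_C$ preserve the rotated rules which start with $D$ and with $C$. So each of
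\[
\varphi^k\sigma_A\sigma_D\sigma_C,\qquad(\sigma_A\sigma_D\sigma_C)^k,\qquad
\sigma_A\sigma_D\alpha_C^k\sigma_C,\qquad\sigma_A\alpha_D^k\sigma_D\sigma_C
\]
preserves the subshifts obeying ${\cal D}$. Their incidence matrices are invertible. As $k\to\infty$, the cones spanned by their columns shrink to the axes of $A,B,C,D$ respectively.

A hyperplane cannot contain all four axes. Enumerating the rational hyperplanes of $\R^4$, we can thus choose $\psi_1,\psi_2,\dots$ among these substitutions so that the cone of $\psi_1\cdots\psi_j$ meets the $j$th hyperplane only at 0. Take a Hausdorff limit point of the periodic subshifts generated by $\psi_1\cdots\psi_j(B)$, and a minimal subset $Z$ of it. Then $Z$ obeys ${\cal D}$. The letter frequencies of any of its invariant measures lie in all the cones, so they are rationally independent.
\medskip

\noindent{\bf 2) Its realisation.} Replace $A,B,C,D$ by the windings with visit lengths
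\[
(1,10,1,1),\quad(2,10,1,1),\quad(2,10,2,1),\quad(2,11,2,1).
\]
Then $\rho_1=2-f_A$, $\rho_2=10+f_D$ and $\rho_3=1+f_C+f_D$, so $1,\rho_1,\rho_2,\rho_3$ are independent.

For $a\in[\frac12,\frac7{10}]$, relation (\ref{REC}) gives $y_3,y_4>1-a^{11}>0.98$ and $1-a^2<y_1,y_2<1-0.98a^3$. As $a+a^2-0.98a^4<1$ on this interval, every $y_n$ is narrow. We have
\[
y_5=1-a^{1+p_3}(1-a^{p_1+p_2}y_1),\qquad y_4=1-a^{p_2+p_3}(1-a^{1+p_1}y_0).
\]
As in Lemma \ref{CODING}, $y_1$ and $y_0$ are therefore strictly increasing functions of the past, for the orders $BADC$ and $BACD$ respectively.

Condition (\ref{STAR}) holds for $n=1,2,3$. For $n=1$ it is the first test. For $n=2$, it follows from narrowness between $A$ and $D$, and from the second test between $B$ or $C$ and $D$. For $n=3$, it is the third test between $B$ and $C$, and follows from narrowness otherwise. As in the proof of Theorem \ref{MAIN}, the numbers $\tau_n=\max z_n$ then satisfy (\ref{ADM}) for $n=1,2,3$. So does $\tau_4=1-\tau_2$, because $y_4=1-a^{p_3}z_2>\tau_4$ and $z_4<a<1-a^{10}<\tau_4$.

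The sum $\tau_1+\tau_3$ is continuous in $a$. It is less than $2a=1$ at $a=\frac12$. At $a=0.7$, the letter $A$ shows that it exceeds $0.7\,(0.51+0.98)>1$. So it equals 1 for some $a$. For this $a$ and $T=(\tau_3,\tau_4)$, all our codes belong to $W$.

An equality in (\ref{ADM}) during a given winding leaves finitely many possible values of $y_1$ or $y_0$, hence finitely many pasts. These have measure zero, since $Z$ is infinite and minimal. So almost every code satisfies (\ref{ADM}) strictly at all times, and is the code of an orbit of $F$. By minimality, the limit set of this orbit is the whole image of $Z$.\eop

\section{Concluding remarks and open problems}\label{CONC}
For $a\leq a_c$, the negative 2-circuit is described as completely as the self-inhibitor in \cite{CFLM}. Cassaigne shifts take the place of Sturmian shifts, and a rotation vector takes the place of the rotation number. The mechanism is that the two coordinates order the past in two different ways, and that this pair of orders reproduces itself under renormalisation.

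For $a>a_c$ and thresholds away from the corners, the description is only qualitative. Theorem \ref{GENERIC} does not say which limit sets occur at given parameters. In particular, we do not know whether exchanges of three intervals are needed when $a\notin E$. For $a\in E$, Proposition \ref{EXC} shows that assertion (iii) can fail. Whether assertions (i) and (ii) hold for every $a$ remains open.

\end{document}
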